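\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ls}{\lesssim}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The inviscid limit for water waves over a no-slip bottom}
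\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the three-dimensional water wave equations in finite depth as the inviscid limit of the free surface Navier-Stokes equations with a no-slip bottom, without assuming analytic data. We require that the Taylor sign condition holds and that the initial vorticity vanishes near the flat bottom. All smooth irrotational waves are therefore covered, including overhanging ones. The viscous solutions exist on a time interval independent of the viscosity $\nu$. The velocity converges in $L^2$ at the optimal rate $\nu^{1/4}$, and the free surface at the rate $\nu^{1/2}$. The proof uses a strip of exponentially small vorticity to separate the Prandtl layer at the bottom, which we estimate in analytic norms, from the free surface, which we estimate in Sobolev norms.
\end{abstract}

\section{Introduction}

This paper concerns a layer of slightly viscous fluid that lies on a solid bottom and moves under gravity. Let $\HH=\T^2\times(0,\infty)$, with coordinates $(x,y)$. The fluid occupies a domain $\Omega(t)\subset\HH$, bounded below by $\Sigma=\{y=0\}$ and above by a surface $\Gamma(t)$ that moves with the fluid. The equations are
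\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=-e_3,\qquad \dv u=0&&\text{in }\Omega(t),\\
&p\,n=2\nu\,\St u\,n&&\text{on }\Gamma(t),\\
&u=0&&\text{on }\Sigma.
\end{aligned}\right.
\end{equation}
Here $u=(u_h,u_3)$ is the velocity, $\St u$ is the symmetric part of $\na u$, and $n$ is the outer unit normal. Setting $\nu=0$ leads formally to the water wave problem
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\pa_tu^E+u^E\cdot\na u^E+\na p^E=-e_3,\qquad\dv u^E=0\quad\text{in }\Omega^E(t),\\
&p^E=0\quad\text{on }\Gamma^E(t),\qquad u^E_3=0\quad\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
where $\Gamma^E(t)$ moves with $u^E$. We ask whether this formal limit is correct for data that are not analytic.

We first recall what is known for free surfaces. For fixed $\nu$, problem \eqref{NS} is locally well-posed \cite{Beale,Abels,Shibata}. The free boundary Euler equations are locally well-posed in Sobolev spaces under the Taylor sign condition \cite{Wu,Lannes,Lindblad,CS}. Masmoudi and Rousset \cite{MR} proved the inviscid limit for a fluid of infinite depth, and Elgindi and Lee \cite{EL} included surface tension. Wang and Xin \cite{WX} treated finite depth, with the Navier slip condition on the bottom. These proofs rest on a uniform Lipschitz bound for the velocity, which is possible because their boundary layers have amplitude $\nu^{1/2}$. A no-slip bottom creates a Prandtl layer of amplitude one, and the Lipschitz bound is then false. Formal models of this layer are derived in \cite{DD,LeMeur}, and the computations in \cite{RD} show that it can separate from an uneven bottom and alter the wave. To our knowledge, the limit from \eqref{NS} to \eqref{Euler} has not been justified for data with only Sobolev bounds.

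In fixed domains, the no-slip inviscid limit is known for analytic data \cite{SC,NN,WWZ}, and for data that are analytic near the wall \cite{KVW,FWang,BNNT}. Maekawa \cite{Maekawa} proved it when the initial vorticity vanishes near the wall; see \cite{FTZ} for three dimensions. Huang, Wang, Yue and Zhang \cite{HWYZ} showed that this vorticity may be merely bounded, and a point vortex is treated in \cite{WYZ}. We borrow the main idea of \cite{HWYZ}. An exponential weight keeps the vorticity exponentially small in a strip. The strip insulates the analytic estimates at the wall from the lack of regularity beyond it, so that the nonlinear system can be estimated directly, with no asymptotic expansion. In our problem, what lies beyond the strip is the free surface.

\subsection{Main results}
Throughout, $\eps=\nu^{1/2}$. We fix a smooth solution of \eqref{Euler} on some time interval, with initial state $(u_0^E,\Omega_0)$, and assume the following.
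\begin{itemize}
\item[(A1)] $\overline{\Omega_0}$ is diffeomorphic to $\T^2\times[0,1]$, with boundary $\Sigma\cup\Gamma_0$.
\item[(A2)] $-\pa_np^E>0$ on $\Gamma_0$ at $t=0$.
\item[(A3)] For some $d\in(0,1)$, we have $\Gamma_0\subset\{y>11d\}$ and $\curl u_0^E=0$ in $\{y<10d\}$.
\end{itemize}
We solve \eqref{NS} with $\Omega(0)=\Omega_0$. The initial velocity $u_0^\nu$ has to satisfy the viscous boundary conditions
\begin{equation}\label{comp}
u_0^\nu=0\ \text{ on }\Sigma,\qquad n\times\St u_0^\nu\,n=0\ \text{ on }\Gamma_0 .
\end{equation}
We therefore take $u_0^\nu=u_0^E+w^b+w^s$, where $w^b$ and $w^s$ are smooth, divergence free correctors. We assume that, for some $M,\rho>0$ independent of $\nu$,
\begin{equation}\label{data}
\begin{aligned}
&\supp w^b\subset\{y\le\eps\},\qquad \sup_y\big\|e^{\rho|D_x|}(w^b,\eps\pa_yw^b)\big\|_{L^2(\T^2)}\le M,\\
&w^s=\eps\,\mathcal W^\nu(z,\delta/\eps),\qquad \supp\mathcal W^\nu\subset\Gamma_0\times[0,1],\qquad\|\mathcal W^\nu\|_{C^{15}}\le M.
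\end{aligned}
\end{equation}
Here $\delta$ is the distance to $\Gamma_0$ and $z\in\Gamma_0$ is the nearest point. By \emph{the data} we mean the Euler solution together with $d,M,\rho$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, \eqref{comp} and \eqref{data}. There are $T_0,\nu_0,C>0$, depending only on the data, such that for $0<\nu\le\nu_0$ the solution $(u^\nu,\Omega^\nu)$ of \eqref{NS} exists on $[0,T_0]$. Its free surface is the normal graph of a function $h^\nu(t)$ over $\Gamma^E(t)$. For $t\in[0,T_0]$ and $2\le p<\infty$,
\begin{gather*}
\|u^\nu\|_{L^\infty}+\nu^{\frac14}\|\na u^\nu\|_{L^2}+\|h^\nu\|_{H^{13}}\le C,\qquad
\|u^\nu-u^E\|_{L^p(\Omega^\nu\cap\Omega^E)}\le C\nu^{\frac1{2p}},\\
\|h^\nu\|_{L^2}+\|u^\nu-u^E\|_{L^2(\Omega^\nu\cap\Omega^E\cap\{y>5d\})}\le C\nu^{\frac12}.
\end{gather*}
\end{theorem}

Several remarks are in order.
\begin{itemize}
\item The constants involve only finitely many derivatives of the Euler solution. The surface need not be a graph over the bottom. Two-dimensional flows are included as a special case.

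\item Every smooth irrotational wave with (A1) satisfies (A2) and (A3). Indeed, $\Delta p^E=-|\na u^E|^2\le0$ and $\pa_yp^E=-1$ on $\Sigma$, so (A2) follows from Hopf's lemma, as in \cite{Wu,Lannes}.

\item If $u_0^E$ satisfies \eqref{comp}, we may take $w^b=w^s=0$. This covers water released from rest with an arbitrary smooth surface.

\item Correctors always exist. Fix $\vartheta\in C_c^\infty([0,1))$ with $\vartheta(Y)=Y$ near $0$. For a vector field $\mathfrak s$ on $\T^2$, put
\begin{equation}\label{lift}
\ell[\mathfrak s]=\big(-\vartheta'(y/\eps)\,\mathfrak s,\ \eps\,\vartheta(y/\eps)\dv_x\mathfrak s\big).
\end{equation}
One can take $w^b=\ell[u^E_{0,h}|_\Sigma]$ and $w^s=\eps^2\curl\big(\vartheta(\delta/\eps)^2\,(n\times\St u_0^En)(z)\big)$. The trace of $u_0^E$ on $\Sigma$ is analytic by (A3) and reflection.

\item The rate $\nu^{1/4}$ is optimal whenever the Euler flow slips on the bottom. The trace inequality and the bound on $\na u^\nu$ give $\|u^E\|_{L^2(\Sigma)}^2\le C\nu^{-1/4}\|u^\nu-u^E\|_{L^2(y<d)}$.

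\item The result is local in time, as are the no-slip results quoted above. We do not treat surface tension or uneven bottoms.
\end{itemize}

\subsection{Outline of the proof}
We drop the superscript $\nu$. The plan is to subtract the bottom layer from $u$ in such a way that the remainder $v$ solves a forced problem with a perfectly slipping bottom:
\begin{equation}\label{slip}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v-\nu\Delta v+\na q=-e_3+f,\qquad\dv v=0\quad\text{in }\Omega(t),\\
&q\,n=2\nu\,\St v\,n\quad\text{on }\Gamma(t),\qquad v_3=0,\quad\curl v=0\quad\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
where $\Gamma(t)$ moves with $v$. The following criterion compares such solutions with the water wave.

\begin{theorem}\label{criterion}
There are $\delta_0,T_E,C>0$, depending only on the Euler solution, with the following property. Let $v$ be a strong solution of \eqref{slip} on $[0,T]$, $T\le T_E$, with $\Omega(0)=\Omega_0$. Suppose that $\Gamma(t)$ is the normal graph over $\Gamma^E(t)$ of a function $h$ with $|h|\le\delta_0$. Then
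\[
\sup_{[0,T]}\big(\|v-u^E\|^2_{L^2(\Omega\cap\Omega^E)}+\|h\|_{L^2}^2\big)\le C\Big(\nu+\|v(0)-u_0^E\|_{L^2}^2+\int_0^T\|f\|_{L^2}^2\,dt\Big).
\]
\end{theorem}

Most of the paper is spent on the next proposition.

\begin{proposition}\label{key}
There are $T_0,\nu_0,C>0$ such that, for $\nu\le\nu_0$, the solution of \eqref{NS} exists on $[0,T_0]$ and has the following properties there.
\begin{itemize}
\item[(i)] $\|u\|_{L^\infty}+\eps^{1/2}\|\na u\|_{L^2}\le C$.
\item[(ii)] $\Gamma(t)$ has a parametrization over $\T^2$ that is bounded by $C$ in $H^{13}$, and is within $Ct$ in $C^1$ of a fixed parametrization of $\Gamma_0$.
\item[(iii)] There is a solution $v$ of \eqref{slip} in the same domain, with $v(0)=u_0^E+w^s$, such that
\[
\|f\|_{L^2(0,T_0;L^\infty)}\le C\eps,\qquad\|u-v\|_{L^2}\le C\eps^{1/2},\qquad\|u-v\|_{L^2(y>5d)}\le C\eps .
\]
\end{itemize}
\end{proposition}

Its proof couples three estimates: one near the bottom, one in the strip, and one near the free surface. The bottom layer acts on the surface only through $f$. Besides the strip argument of \cite{Maekawa,HWYZ}, we use several known tools. Near the bottom we combine a velocity energy with a weighted vorticity energy, as in \cite{WWZ,FTZ}. We lift the slip velocity as Kato did \cite{Kato}, and let the radius of analyticity decrease at a rate set by the solution, following Chemin \cite{Chemin}. Near the surface we use Alinhac's good unknown \cite{Alinhac} and split the pressure, as in \cite{MR}, but in Lagrangian coordinates. One further device is to cap the analytic weight at $e^{O(1/\nu)}$. Errors from the strip are then small in the analytic norm although they are not analytic, and viscosity controls the frequencies above the cap.

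Theorem \ref{main} follows from these two statements. After decreasing $T_0$, property (ii) shows that $\Gamma(t)$ is a normal graph over $\Gamma^E(t)$, with $|h|\le\delta_0$ and $\|h\|_{H^{13}}\le C$. Theorem \ref{criterion} and (iii) give $\|v-u^E\|_{L^2}+\|h\|_{L^2}\le C\eps$, and then the two $L^2$ rates for $u$. Interpolation with (i) gives the $L^p$ rate.

\section{Relative energy criterion}

The functional below is related to those of \cite{FH,IPTT}.

\begin{proof}[Proof of Theorem \ref{criterion}]
Extend $u^E$ and $p^E$ smoothly across $\Gamma^E(t)$. By correcting the normal component of the extension along normal lines, we keep $\dv u^E=0$. By (A2), there are $\delta_0$ and $T_E$ such that $-p^E$ is comparable to the signed distance to $\Gamma^E(t)$, taken positive outside, within distance $\delta_0$ of $\Gamma^E(t)$. Hence
\[
\Pi:=\int_{\Omega^E}p^E-\int_\Omega p^E=\int_{\Omega\triangle\Omega^E}|p^E|\simeq\|h\|_{L^2}^2 .
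\]
Let $D^E=\pa_t+u^E\cdot\na$ and $\cR^E=D^Eu^E+\na p^E+e_3$. The residual $\cR^E$ vanishes in $\Omega^E$, and $D^Ep^E$ vanishes on $\Gamma^E$. So $|D^Ep^E|+|\cR^E|^2\le C|p^E|$ in $\Omega\triangle\Omega^E$.

The difference $w=v-u^E$ satisfies
\[
(\pa_t+v\cdot\na)w=\dv(2\nu\St v-qI)+f+\na p^E-\cR^E-w\cdot\na u^E\quad\text{in }\Omega(t).
\]
The stress vanishes on $\Gamma$. On $\Sigma$ it is vertical, and $w_3=0$. Its contribution to the energy is therefore $-2\nu\int\St v:\St w\le\frac\nu2\int|\St u^E|^2$. Moreover,
\[
\Pi'=\int_{\Omega^E}D^Ep^E-\int_\Omega D^Ep^E-\int_\Omega w\cdot\na p^E .
\]
The terms containing $w\cdot\na p^E$ cancel, and we obtain
\[
\frac d{dt}\Big(\frac12\|w\|^2_{L^2(\Omega)}+\Pi\Big)\le C\big(\|w\|^2_{L^2(\Omega)}+\Pi+\nu+\|f\|_{L^2}^2\big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Uniform boundedness of the velocity}

We work with the maximal solution on $[0,T^*)$ given by Lemma \ref{local}. That lemma also provides the regularity needed for the computations below.

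\subsection{Removal of the bottom layer}
Let $F$ be divergence free, with $\int_{\T^2}F_3\,dx=0$. For a cut-off function $\chi(y)$, the field
\[
\cT_\chi F=\chi F-\chi'\,(\na_x\Delta_x^{-1}F_3,0)
\]
is divergence free. If $F$ vanishes for large $y$, then
\[
\cM F=\Big(-\int_y^\infty F_2,\ \int_y^\infty F_1,\ 0\Big)
\]
satisfies $\curl\cM F=F$. Let $\PP$ be the orthogonal projection in $L^2(\HH)$ onto divergence free fields tangent to $\Sigma$. Such fields are determined by their curl.

Fix $\chi\in C_c^\infty([0,4d))$ equal to $1$ on $[0,3d]$, and $\chi_1\in C_c^\infty([0,7d))$ equal to $1$ on $[0,6d]$. As long as $\Gamma(t)\subset\{y>10d\}$, we define
\begin{equation}\label{decomp}
\om=\curl u,\qquad g=\cT_\chi\om,\qquad u^b=\PP\cM g,\qquad v=u-\cT_{\chi_1}u^b,\qquad\vp=\curl v .
\end{equation}
Then $\curl u^b=g$ and $v_3|_\Sigma=0$. Also $\vp=0$ for $y<3d$, and $v=u$ for $y>7d$. For $\eps<d$ we have $u^b(0)=w^b$ and $v(0)=u_0^E+w^s$. Set
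\begin{equation}\label{force}
r=\pa_t\vp-\nu\Delta\vp-\curl(v\times\vp),\qquad f=\cM r .
\end{equation}
The field $r$ is divergence free and supported in $\{3d\le y\le7d\}$. Thus $\pa_tv+v\cdot\na v-\nu\Delta v+e_3-f$ is curl free, and it equals $-\na p$ for $y>7d$. It is therefore equal to $-\na q$ for a function $q$ that agrees with $p$ for $y>7d$. This shows that $(v,q)$ solves \eqref{slip}, with $f_3=0$.

\subsection{Energy estimates}
Our bootstrap hypothesis on $[0,T]$, where $T<\min(T^*,1)$, is
\begin{equation}\label{H}
\Gamma(t)\subset\{y>10d\},\qquad\|u(t)\|_{L^\infty}\le K,\qquad\int_0^T\big(\eps^{-1}\|f\|_{C^{14}}\big)^3dt\le1 .
\end{equation}
A constant denoted by $C$ depends only on the data. In particular it does not depend on $K$.

\begin{proposition}\label{bottom}
There is $C_*$, depending only on the data, with the following property. For each $K$ there are $T_K,\nu_K>0$ such that, if \eqref{H} holds with $T\le T_K$ and $\nu\le\nu_K$, then on $[0,T]$
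\begin{gather}
\|u^b\|_{L^\infty}+\eps^{-\frac12}\|u^b\|_{L^2}+\eps^{\frac12}\|\na u^b\|_{L^2}+\eps^{\frac32}\|\na^2u^b\|_{L^2(0,T;L^2)}\le C_*,\label{b1}\\
\|u^b\|_{H^{20}(y>5d)}+\|\pa_tu^b\|_{L^4(0,T;H^{20}(y>5d))}+\|f\|_{L^4(0,T;C^{14})}\le C_*\eps .\label{b2}
\end{gather}
\end{proposition}

\begin{proposition}\label{strip}
Let $I=\{2d<y<8d\}$ and $L\ge1$. If \eqref{H} holds, and $T,\nu$ are small in terms of $K$, $L$ and the data, then on $[0,T]$
\[
\|\om\|_{H^{20}(I)}+\|\pa_t\om\|_{H^{20}(I)}\le e^{-L/\nu},\qquad\|u\|_{C^{20}(I)}\le C(1+K).
\]
\end{proposition}

\begin{proposition}\label{surface}
If \eqref{H} holds, and $T,\nu$ are small in terms of the data, then Proposition \ref{key}{\rm(ii)} holds on $[0,T]$, and
\[
\|v\|_{W^{1,\infty}}+\eps^{\frac12}\|\na^2v\|_{L^2}\le C,\qquad\|\pa_tv\|_{L^2}\le C(1+\|f\|_{C^{14}}).
\]
\end{proposition}

We also use the following bounds. A subscript $k\in\mathbb Z^2$ denotes a Fourier coefficient in $x$.

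\begin{lemma}\label{BS}
{\rm(1)} With norms taken in $y$,
\[
\|u^b_k\|_{L^2}\le2\|yg_k\|_{L^2},\qquad\|(\na u^b)_k\|_{L^2}=\|g_k\|_{L^2},\qquad\|u^b_{3,k}\|_{L^\infty}\le|k|\,\|yg_k\|_{L^1}.
\]
{\rm(2)} If $F$ is supported in $\{y\le4d\}$, then $\|(\PP F)_k\|_{L^2}\le\|F_{h,k}\|_{L^2}+2|k|\,\|yF_{3,k}\|_{L^2}$.

\noindent{\rm(3)} For such $F$,
\[
\|\PP F\|_{H^{20}(y>5d)}\le C\big(\|F_h\|_{L^1}+\|yF_3\|_{L^1}\big),\qquad\|\PP\curl g\|_{H^{20}(y>5d)}\le C\|g\|_{L^2(\Sigma)}.
\]
\end{lemma}

These four statements are proved in Sections \ref{secbottom}--\ref{secBS}, in this order. The first relies on the other three, which are independent of it.

\subsection{Proof of Proposition \ref{key}}
Propositions \ref{bottom} and \ref{surface} show that \eqref{H} implies $\|u\|_{L^\infty}\le C_0$, with $C_0$ independent of $K$. Take $K=2C_0+2\sup_\nu\|u_0^\nu\|_{L^\infty}$. By \eqref{b2} and H\"older's inequality, the integral in \eqref{H} is at most $C_*^3T^{1/4}$. By (ii), $\Gamma(t)\subset\{y>21d/2\}$ for small $t$. So all three conditions in \eqref{H} improve strictly when $T\le T_0$ and $\nu\le\nu_0$, for suitable $T_0,\nu_0$. By continuity, \eqref{H} holds for all $T<\min(T_0,T^*)$, and (i)--(iii) follow on this interval.

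It remains to exclude $T^*\le T_0$. In the rest of this proof $\nu$ is fixed, and bounds may depend on it. In $\{y>5d\}$, the velocity $u$ is bounded in $H^2\subset W^{7/5,10/3}$. The field $\cT_{\chi_1}u$ solves the Stokes system in $\T^2\times(0,8d)$, with zero boundary values and pressure $\chi_1(p+y)$. The force is $-\chi_1u\cdot\na u$, plus terms supported in $\{6d\le y\le7d\}$.

The first term lies in $L^{10/3}_{t,x,y}$, because $u$ is bounded and $\na u\in L^\infty_tL^2\cap L^2_tH^1$. The other terms involve $u$, $\na u$, $\pa_tu$ and $p$, where we normalize $p$ to have zero mean in that slab. Proposition \ref{surface} and \eqref{b2} give $\pa_tu\in L^4_tL^2(5d<y<8d)$. Since $\curl\pa_tu$ is smooth there by Proposition \ref{strip}, $\pa_tu$ and $p$ lie in $L^4_tL^\infty(6d\le y\le 7d)$. Maximal regularity \cite{Sol} now bounds $\cT_{\chi_1}u$ in $L^\infty(0,T^*;W^{7/5,10/3})$. By (ii) and Lemma \ref{local}(b), the solution continues past $T^*$. This is a contradiction. \qed

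\section{Estimates of the vorticity near the bottom}\label{secbottom}

We assume \eqref{H} and the conclusions of Proposition \ref{surface}. Put $b(t)=\|\pa_tv\|_{L^2}$, so that $\int_0^Tb^2\le C$. Three constants $\gamma,\kappa,L_0$ will be chosen in this order, depending only on the data. The constants $C,C_1,C_2,C_3$ do not depend on $\kappa$ or $L_0$.

\subsection{Functional spaces}
Let $Y=y/\eps$, $G=\eps g$ and $\rho_1=\frac12\min(\rho,d)$. For $t\le1/(2\gamma)$ we use the weights
\[
\Theta=Ye^{(1-\gamma t)Y^2},\qquad\Phi(t,k)=\min\Big\{(\rho_1-\theta_1(t))|k|,\ \frac{L_0-\theta_2(t)}\nu\Big\},
\]
and the norms
\[
|F|_s^2=\sum_k\langle k\rangle^{2s}e^{2\Phi(t,k)}|F_k|^2,\qquad\nn F_s^2=\int_0^\infty|F|_s^2\,dY .
\]
The functions $\theta_1,\theta_2$ solve
\[
\theta_1'=\lambda,\quad\theta_2'=\lambda^2,\quad\theta_1(0)=\theta_2(0)=0,\qquad\text{where }\lambda=\kappa\lambda_0,\quad\lambda_0=1+\nn{\Theta\pa_YG}_4 .
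\]
For fixed $\nu$ the weights are bounded on $\supp G$. So the right-hand sides are continuous in $(\theta_1,\theta_2)$ and dominated by an integrable function of $t$. By Carath\'eodory's theorem, a solution exists as long as $\theta_1<\rho_1$ and $\theta_2<L_0$. We work on this time interval.

Since $\Phi$ is subadditive in $k$, we have the product law
\begin{equation}\label{prod}
|FF'|_s\le C\big(|F|_2|F'|_s+|F|_s|F'|_2\big),\qquad 0\le s\le6 .
\end{equation}
For almost every $t$, $-\pa_t\Phi$ equals either $\lambda|k|$ or $\lambda^2/\nu$. In both cases
\begin{equation}\label{gain}
\lambda|k|\le-\pa_t\Phi+\nu|k|^2 .
\end{equation}

We apply Proposition \ref{strip} with $L=L_0+17$. We call a function \emph{negligible} if its $H^{10}$ norm is at most $e^{-L/\nu}$ times a constant depending on $K$ and the data. On $\{y\le4d\}$ we have $e^\Phi\Theta\le4\eps^{-1}e^{(L_0+16)/\nu}$. Hence, for $\nu\le\nu_K$, a negligible function has norm at most $1$ in each weighted norm used below.

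By the vorticity equation,
\begin{equation}\label{eqg}
\pa_tg-\nu\Delta g=\curl(u\times g)+r_0=g\cdot\na u-u\cdot\na g+r_0,
\end{equation}
where $r_0$ is divergence free, supported in $\{3d\le y\le4d\}$, and negligible. Consequently
\begin{equation}\label{equb}
\pa_tu^b=\PP\big(u\times g-\nu\curl g+\cM r_0\big),
\end{equation}
since both sides lie in the range of $\PP$ and have the same curl.

\subsection{Some basic estimates}
Let $\mathfrak s=v_h|_\Sigma$ and $\Xi=1+\nn{\Theta G}_{9/2}$. In this subsection, suprema are taken over $0\le y\le4d$, where $u=v+u^b$.

\begin{lemma}\label{vel}
We have
\begin{gather}
\sup\big(|v|_6+|v_3/y|_6\big)\le C,\qquad|\pa_t\mathfrak s|_6\le Cb,\label{outer}\\
\nn G_4+\sup|\Theta G|_4+\sup|u|_4\le C\lambda_0,\qquad\nn{u^b}_{9/2}+\sup|u_3^b/\eps|_{7/2}\le C\,\Xi .\label{inner}
\end{gather}
\end{lemma}

\begin{proof}
Reflect $v_h$ evenly and $v_3$ oddly across $\Sigma$. In $\{|y|<6d\}$, the function $F=\Delta v$ is negligible, because $\vp=\om-g$ for $0<y<6d$. The equation $v_k''-|k|^2v_k=F_k$ gives
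\[
\sup\big(|v_k|+|v_k'|\big)\le Ce^{-d|k|}\|v_k\|_{L^2(-6d,6d)}+C\|F_k\|_{L^2(-6d,6d)} .
\]
We use $\Phi\le d|k|/2$ for the first term and $\Phi\le L_0/\nu$ for the second. This proves the first bound in \eqref{outer}. The second holds because $\pa_tv$ is harmonic in $\{|y|<3d\}$.

The bounds on $G$ follow from Lemma \ref{Hardy}. Lemma \ref{BS}(1) gives
\[
\nn{u^b}_s\le2\nn{YG}_s,\qquad\nn{\pa_Yu^b}_s\le\nn G_s,\qquad\sup|u^b_{3,k}|\le C\eps|k|\,\|\Theta G_k\|_{L^2_Y}.
\]
Together with $\sup|u^b|_4^2\le2\nn{u^b}_4\nn{\pa_Yu^b}_4$, this proves \eqref{inner}.
\end{proof}

\begin{lemma}\label{nonlin}
We have
\begin{gather}
\nn{\Theta\big(G\cdot\na u-u\cdot\na G+v_3\pa_yG\big)}_{7/2}+\nn{\PP(u\times g)}_{7/2}\le C\lambda_0\,\Xi,\label{N1}\\
\nn{\PP(u\times g)}_2\le C\lambda_0\big(1+\nn{\Theta G}_4\big).\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
The transport terms in \eqref{N1} are $u_h\cdot\na_xG$ and $(u_3^b/\eps)\pa_YG$. They obey the bound by \eqref{prod} and \eqref{inner}. For the stretching term we write
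\[
(G\cdot\na u)_i=G\cdot\pa_iu+(\om\times G)_i\quad(i=1,2),\qquad G\cdot\na u_3=G_h\cdot\na_xu_3-G_3\dv_xu_h .
\]
The product $\om\times G$ vanishes for $y<3d$, so it is negligible. The other terms are bilinear in $G$ and $\na_xu$. Their weighted norms are at most
\[
C\nn{\Theta G}_4\sup|v|_6+C\sup|\Theta G|_4\,\nn{u^b}_{9/2}\le C\lambda_0\,\Xi .
\]
Next, Lemma \ref{BS}(2) reduces the bound on $\PP(u\times g)$ to bounds on
\[
\nn{u_3g_h}_{7/2},\qquad\nn{u_hg_3}_{7/2},\qquad\nn{u_h\,YG_h}_{9/2}.
\]
For the first two we use $u_3g_h=(u_3^b/\eps)G_h+(v_3/y)YG_h$ and $g_3=\pa_1u_2^b-\pa_2u_1^b$. By \eqref{prod}, the third is at most
\[
C\big(\sup|u|_2+\sup|v|_6\big)\,\Xi+C\nn{u^b}_{9/2}\sup|YG|_2 .
\]
Lemma \ref{vel} bounds all three by $C\lambda_0\,\Xi$. The same argument with $7/2,9/2$ replaced by $2,3$ gives \eqref{N2}.
\end{proof}

\subsection{Weighted energy estimate}

\begin{lemma}\label{anal}
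For suitable $\gamma,\kappa,L_0$ and small $T$, the functions $\theta_1,\theta_2$ exist on $[0,T]$, and
\[
\sup_{[0,T]}\nn{\Theta G}_4^2+\int_0^T\lambda_0^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
Set $E_1=\nn{\Theta G}_4^2$, $D_1=\nn{\Theta\,\eps\na G}_4^2$, $D_0=\nn G_4^2$, and
\[
J=\sum_k\langle k\rangle^8e^{2\Phi}(-\pa_t\Phi)\|\Theta G_k\|_{L^2_Y}^2 .
\]
We pair \eqref{eqg}, multiplied by $\eps$, with $\Theta^2G$ in the inner product of $\nn\cdot_4$. There is no boundary term, since $\Theta=0$ on $\Sigma$. We use $|\pa_Y\Theta|\le C(1+Y\Theta)$ for the diffusion term, the identity $v_3\pa_yG=(v_3/y)Y\pa_YG$ for the outer transport, and \eqref{N1} for the rest. This gives
\[
\tfrac12E_1'+J+\gamma\nn{Y\Theta G}_4^2+D_1\le CD_1^{1/2}\big(D_0^{1/2}+\nn{Y\Theta G}_4\big)+C\lambda_0\,\Xi^2 .
\]
We fix $\gamma$ so large that
\begin{equation}\label{E1}
E_1'+2J+D_1\le C_1D_0+C_1\lambda_0\,\Xi^2 .
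\end{equation}

To control $D_0$, let $\ell=\ell[\mathfrak s]$ be given by \eqref{lift}, and put $U=u^b-\ell$ and $E_0=\nn U_4^2$. The field $U$ is divergence free, and it vanishes on $\Sigma$ by the no-slip condition. By Lemma \ref{vel},
\[
\nn\ell_5+\nn{\eps\na\ell}_4+\nn{\nu\Delta\ell}_0\le C,\qquad\nn{\pa_t\ell}_4\le Cb,\qquad\nn U_{9/2}\le C\,\Xi .
\]
We pair \eqref{equb} with $U$. The viscous term equals $-\langle G,G-\eps\curl\ell\rangle$, which is at most $-\frac12D_0+C$. By \eqref{N1},
\begin{equation}\label{E0}
E_0'+D_0\le C(1+b)(1+E_0)+C\lambda_0\,\Xi^2 .
\end{equation}
Hence $E=1+E_1+C_1E_0$ satisfies
\[
E'+2J+D_1\le C_2(1+b)E+C_2\lambda_0\,\Xi^2 .
\]
Choose $\kappa=4C_2$. Then \eqref{gain} gives $C_2\lambda_0\,\Xi^2\le\frac12\lambda E+\frac12(J+D_1)$, so that
\[
E'+\tfrac12D_1\le C(1+b+\lambda)E .
\]
We have $E(0)\le C$ by \eqref{data}, and $\int\lambda=\theta_1<\rho_1$. Therefore $E+\int D_1\le C_3$.

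Since $\lambda_0\le1+D_1^{1/2}$, it follows that $\theta_2\le2\kappa^2(1+C_3)$. We now choose $L_0=4\kappa^2(1+C_3)$. Then $\theta_2\le L_0/2$, and $\theta_1\le(T\theta_2)^{1/2}\le\rho_1/2$ for small $T$. Thus $\theta_1,\theta_2$ exist on all of $[0,T]$.
\end{proof}

\subsection{Proof of Proposition \ref{bottom}}
Write $\|\cdot\|$ for the norm of $L^2(dx\,dY)$. By \eqref{equb}, $U$ solves the no-slip Stokes system
\[
\pa_tU-\nu\PP\Delta U=\PP\big(u\times g+\nu\Delta\ell+\cM r_0\big)-\pa_t\ell .
\]
By \eqref{N2} and Lemma \ref{anal}, the right-hand side is bounded in $L^2(0,T;L^2(dx\,dY))$. We test with $\pa_tU$, and use the stationary Stokes estimate $\|\na^2U\|\le C(\|\PP\Delta U\|+\|\na U\|)$. This yields
\begin{equation}\label{H1}
\sup_{[0,T]}\|\eps\na u^b\|^2+\int_0^T\|\nu\na^2u^b\|^2dt\le C,\qquad\text{hence}\qquad\int_0^T\|G\|_{L^2(\Sigma)}^4dt\le C .
\end{equation}
Moreover,
\[
\sup_y\|u^b\|_{H^2(\T^2)}^2\le C\nn{u^b}_4\|\pa_Yu^b\|\le C .
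\]
Returning to the variable $y$, we obtain \eqref{b1}. We also find that $u$ is bounded and that $\sup_{y\le4d}\|u_3/y\|_{L^2(\T^2)}\le C$, the latter because $\pa_yu_3=-\dv_xu_h$.

Lemma \ref{anal} gives $\|yg\|_{L^1_yH^4_x}\le C\eps$. Since $g_3=\int_y^\infty\dv_xg_h$, it follows that
\[
\|\cM g\|_{L^1}+\|(u\times g)_h\|_{L^1}+\|y(u\times g)_3\|_{L^1}\le C\eps .
\]
Put $c(t)=1+\|G\|_{L^2(\Sigma)}$. Lemma \ref{BS}(3) and \eqref{equb} imply
\[
\|u^b\|_{H^{20}(y>5d)}\le C\eps,\qquad\|\pa_tu^b\|_{H^{20}(y>5d)}\le C\eps\,c(t).
\]
Finally, $\vp=(\om-g)-(\curl\cT_{\chi_1}u^b-g)$. In $I$, the first bracket is controlled by Proposition \ref{strip}. The second is supported in $\{6d\le y\le7d\}$ and is linear in the values of $u^b$ there. Hence
\[
\|\vp\|_{H^{19}(I)}\le C\eps,\qquad\|\pa_t\vp\|_{H^{19}(I)}\le C\eps\,c(t).
\]
Interior elliptic estimates bound $v$ in $C^{16}(3d\le y\le7d)$. By \eqref{force}, $\|f\|_{C^{14}}\le C\eps\,c(t)$, and \eqref{b2} follows from \eqref{H1}. \qed

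\section{Estimates of the vorticity in a strip}

\begin{proof}[Proof of Proposition \ref{strip}]
The energy identity for \eqref{NS} is
\[
\frac d{dt}\int_{\Omega(t)}\Big(\frac{|u|^2}2+y\Big)+2\nu\int_{\Omega(t)}|\St u|^2=0 .
\]
With Korn's inequality in $\{y<10d\}$, it gives $\nu\int_0^T\|\om\|^2_{L^2(y<10d)}\le C$.

Choose smooth functions $\eta(y),\varphi(y)$ with values in $[0,1]$. We require that $\supp\eta\subset(d,9d)$, that $\varphi=0$ on $\supp\eta'$, and that $\eta=\varphi=1$ on $[3d/2,17d/2]$. Let $\Psi=\eta e^{8L\varphi/\nu}$. Testing $\pa_t\om-\nu\Delta\om=\curl(u\times\om)$ with $\Psi^2\om$, we get
\begin{align*}
\frac d{dt}\|\Psi\om\|_{L^2}^2&\le C\nu\|\Psi'\om\|_{L^2}^2+\frac{CK^2}\nu\|\Psi\om\|_{L^2}^2\\
&\le\frac{C(K^2+L^2)}\nu\|\Psi\om\|_{L^2}^2+C\nu\|\om\|^2_{L^2(y<10d)} .
\end{align*}
Initially $\Psi\om=0$. If $C(K^2+L^2)T\le8L$, then $\|\Psi\om\|_{L^2}^2\le Ce^{8L/\nu}$, and so
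\begin{equation}\label{small}
\|\om\|_{L^2(3d/2<y<17d/2)}\le Ce^{-4L/\nu}.
\end{equation}

We next use Serrin's interior estimate \cite{Serrin}. Suppose that $\tilde u$ solves the Navier-Stokes equations with unit viscosity in a unit parabolic cylinder, with $|\tilde u|\le K$ and $\|\curl\tilde u\|_{L^2}\le1$. Then $|\na^j\tilde u|\le C_{j,K}$ in the cylinder of half the size.

In $\{d<y<9d\}$ we extend $u$ to $t<0$ by its initial value. This value is curl free there, so the extension is still a solution. We apply Serrin's estimate to translates of $u(\nu t,\nu x,\nu y)$, and obtain $|\na^j\om|\le C_{j,K}\nu^{-j-1}$ in $\{5d/3<y<25d/3\}$. Interpolating with \eqref{small}, we get $\|\om\|_{H^{23}}\le e^{-3L/(2\nu)}$ in this slab for small $\nu$. Interior estimates for the div-curl system give the bound on $u$. The vorticity equation then gives the bound on $\pa_t\om$.
\end{proof}

\section{Estimates near the free surface}\label{secsurface}

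This section proves Proposition \ref{surface}. We use only \eqref{slip}, the initial value $v(0)=u_0^E+w^s$, and the bound on $f$ in \eqref{H}.

\subsection{Lagrangian coordinates}
By (A1) and Moser's argument \cite{Moser}, there is a smooth volume preserving diffeomorphism $X_0$ from the closure of a slab $\cO=\T^2\times(0,l)$ onto $\overline{\Omega_0}$, which maps $\{\alpha_3=0\}$ to $\Sigma$. Let $X(t,\alpha)$ be the flow of $v$ with $X(0)=X_0$. We regard all functions as functions of $(t,\alpha)$.

We write $D_t$ for the time derivative at fixed $\alpha$, $\pa$ for the gradient in $\alpha$, and $Z=(\pa_{\alpha_1},\pa_{\alpha_2})$. The symbols $\na,\Delta,\dv,\curl$ keep their Eulerian meaning. Put
\[
A=(\pa X)^{-1},\qquad B=AA^T,\qquad\tau=ZX,\qquad N=A^Te_3 .
\]
Since $\det\pa X=1$, the matrices $A$ and $B$ are polynomials in $\pa X$, and
\[
\na F=\pa F\,A,\qquad\Delta F=\pa\cdot(B\pa F),\qquad(B\pa F)_3=N\cdot\na F,\qquad D_tN=-(\na v)^TN .
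\]
We use the norms
\[
\|F\|_k=\|F\|_{L^2(0,l;H^k(\T^2))},\qquad[F]_k=\|F\|_{L^\infty(0,l;H^k(\T^2))} .
\]
Note that $\|F\|_{L^\infty}\le C[F]_2$. The product and trace rules of Lemma \ref{aniso} are used throughout. Define
\begin{align*}
\cE&=\|v\|_{14}^2+[\pa v]_8^2+\eps\|\pa^2v\|_8^2,\\
\cD&=1+\big(\eps^{-1}\|f\|_{C^{14}}\big)^3+\eps^2\|\pa v\|_{14}^2+\|\pa v\|_{13}^2+\eps^3\|\pa^2\vp\|_8^2 .
\end{align*}
Since $Z$ is tangent to $\Gamma_0$, \eqref{data} gives $\cE(0)+\|\vp(0)\|_{13}\le C$. We assume that
\begin{equation}\label{boot}
\sup_{[0,T]}\cE+\int_0^T\cD\,dt\le R .
\end{equation}
Our goal is to bound the left-hand side by a constant independent of $R$, when $T$ and $\nu$ are small in terms of $R$. Constants that depend on $R$ are denoted by $\Lambda$, and $\ls$ means $\le\Lambda$. By H\"older's inequality,
\begin{equation}\label{err}
\int_0^T\Lambda\big(\cD^{9/10}+\eps\cD\big)dt\le\Lambda\big(T^{1/10}+\eps\big)\le1
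\end{equation}
for such $T$ and $\nu$.

Integrating $D_tX=v$, we obtain for small $T$
\begin{equation}\label{X}
\|\pa X\|_{13}+\eps\|\pa X\|_{14}+[\pa X]_8+\eps^{\frac12}\|\pa^2X\|_8\le C,\qquad[\pa X-\pa X_0]_8\ls t .
\end{equation}
The first bound also holds with $A$ or $B$ in place of $\pa X$. By \eqref{trace},
\begin{equation}\label{traces}
\begin{gathered}
{[\tau]}_{12}+\eps^{\frac12}[\tau]_{13}+\eps^{\frac14}[A]_9\le C,\\
[v]_{11}\ls1,\qquad\eps^{\frac12}[v]_{14}+\eps[\pa\vp]_8\ls\cD^{\frac14}.
\end{gathered}
\end{equation}
Interpolation between the orders $8$ and $13$ gives $\|\na v\|_{12}\ls\cD^{2/5}$. The boundary of $\Omega(t)$ is bounded in $H^{13}$ and is close to that of $\Omega_0$ in $C^1$. Hence Korn's inequality and the $H^2$ estimate for the Dirichlet problem hold in $\Omega(t)$ with constants $C$.

The trace free matrix $\na v$ is determined by its antisymmetric part and by $(\na v)\tau=Zv$. Thus $\pa v=\mathsf L(\tau)(Zv,\vp)\,\pa X$, where $\mathsf L(\tau)$ is a linear map depending smoothly on $\tau$. From this formula and \eqref{X}, we estimate in turn $\|\pa v\|_8$, $[v]_9$, $[\pa v]_8$, $\|\pa v\|_k$ for $k\le13$, and $\|\pa^2v\|_8$. Using $\|\vp\|_9\le C(\|\vp\|_8+\|\pa\vp\|_8)$ in the last step, we find
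\begin{equation}\label{recover}
\cE\le C\big(\|v\|_{14}^2+[\vp]_8^2+\eps\|\pa\vp\|_8^2\big),\qquad\|\pa v\|_{13}^2\le C\big(\cE+\|\vp\|_{13}^2\big).
\end{equation}

On the top $\{\alpha_3=l\}$, the stress condition and $\dv v=0$ determine the normal derivative of $v$ from $Zv$. Therefore
\begin{equation}\label{bc}
q=\pi:=\nu\,\mathsf l(\tau)Zv,\qquad\vp=\mathsf b(\tau)Zv\qquad\text{on the top},
\end{equation}
with smooth functions $\mathsf l,\mathsf b$. The same formula defines $\pi$ in all of $\cO$. On the bottom $\vp=0$. By \eqref{traces},
\begin{equation}\label{bdry}
\|\vp\|_{H^{10}(\pa\cO)}\ls1,\qquad\|\vp\|_{H^{13}(\pa\cO)}\ls\eps^{-\frac12}\cD^{\frac14}.
\end{equation}

\subsection{Estimates of the pressure}

\begin{lemma}\label{ell}
Suppose that $\Delta P=F$ in $\cO$, $P=P_*$ on the top, and $N\cdot\na P=0$ on the bottom. Then, for $3\le k\le13$,
\[
\|P\|_k+\|\pa P\|_k+\|\na P\|_k+\|\pa\na P\|_{k-1}+[\na P]_{k-1}\le C\big(\|F\|_{k-1}+\|P_*\|_k+\|\pa P_*\|_k\big).
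\]
\end{lemma}

\begin{proof}
Apply $Z^\beta$, test with $Z^\beta(P-P_*)$, and argue by induction on $|\beta|$. For $|\beta|\le8$, the commutator $[Z^\beta,B]\pa P$ is bounded in $L^2$ by $C\|\pa P\|_{|\beta|-1}$. This bounds $\|P\|_k+\|\pa P\|_k$ for $k\le8$. Next,
\[
\pa_{\alpha_3}(N\cdot\na P)=F-Z\cdot(B\pa P)_h,
\]
and $\na P$ is a linear function of $(ZP,N\cdot\na P)$ with coefficients smooth in $\tau$. This gives the other bounds for $k\le8$, and in particular it bounds $[\pa P]_2$. For $8<|\beta|\le13$, the commutator is at most $C(\|\pa P\|_{|\beta|-1}+[\pa P]_2)$, and the same argument applies.
\end{proof}

On $\Sigma$ we have $\Delta v_3=-(\curl\vp)_3=0$ and $f_3=0$, so $\pa_yq=-1$ there. We can thus write $q=q^0+q^1+q^2$, where $P^0=q^0+X_3$, $q^1$ and $q^2$ solve the problem of Lemma \ref{ell} with
\[
(F,P_*)=\big(-\tr(\na v)^2,\,X_3\big),\qquad(\dv f,\,0),\qquad(0,\,\pi),
\]
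respectively. Note that $\|\pi\|_k+\|\pa\pi\|_k\ls\nu(\|\pa v\|_{k+1}+\|\pa X\|_{k+1})$ for $3\le k\le13$. Lemma \ref{ell} with $k=3,12,13$ gives
\begin{equation}\label{press}
\begin{aligned}
&[\na q^0]_2+\|\na^2q^0\|_2\ls1,\qquad\|q^0\|_{14}+\|\na q^0\|_{13}+[\na q^0]_{12}\ls\cD^{\frac25},\\
&\|q^1\|_{14}+\|\na q^1\|_{13}+[\na q^1]_{12}+\|\na^2q^1\|_2\ls\|f\|_{C^{14}}\le\eps\cD^{\frac13},\\
&[q^2]_2+[\na q^2]_2+\|\na^2q^2\|_2\ls\nu,\qquad\|q^2\|_{13}+[\na q^2]_{11}+\eps\|q^2\|_{14}\ls\nu\cD^{\frac12}.
\end{aligned}
\end{equation}
Put $\bar q=q^0+q^1$ and $\mathsf T=2\nu\St v-q^2I$. The momentum equation becomes
\begin{equation}\label{mom}
D_tv+\na\bar q+e_3-f=\cR:=\dv\mathsf T=-\nu\curl\vp-\na q^2 .
\end{equation}
Using \eqref{X}, \eqref{traces} and $D_t\na v=\na D_tv-(\na v)^2$, we get
\begin{equation}\label{Rest}
\begin{gathered}
\|\na\cR\|_2\ls\nu\big(\|\pa^2\vp\|_2+\|\pa A\|_2[\pa\vp]_2+1\big)\ls\eps^{\frac12}\cD^{\frac12},\\
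\|D_tv\|_0+\|D_t\na v\|_2\ls\cD^{\frac12}.
\end{gathered}
\end{equation}

On the top, set $a^i=-N\cdot\na q^i/|N|^2$ for $i=0,1$.

\begin{lemma}\label{Taylor}
We have $\|D_ta^0\|_{L^\infty}\ls\cD^{1/2}$. For small $T$ and $\nu$, $C^{-1}\le a^0\le C$.
\end{lemma}

\begin{proof}
Let $\mathcal Y=D_t(B\pa P^0)=B\pa D_tP^0+(D_tB)\pa P^0$. Then
\[
\pa\cdot\mathcal Y=-2\tr(\na v\,D_t\na v),\qquad\mathcal Y_3=0\ \text{ on the bottom},\qquad D_tP^0=v_3\ \text{ on the top}.
\]
By \eqref{Rest} and the energy argument of Lemma \ref{ell}, $\|\mathcal Y\|_3\ls\cD^{1/2}$. The equation then gives $\|\pa_{\alpha_3}\mathcal Y_3\|_2\ls\cD^{1/2}$, and so $[\mathcal Y_3]_2\ls\cD^{1/2}$. Since $N\cdot\na q^0=(B\pa P^0)_3-N_3$, this proves the first claim.

At $t=0$, the function $q^0-p^E$ solves the problem of Lemma \ref{ell} with $P_*=0$ and $\|F\|_2\le C\eps^{1/2}$, by \eqref{data}. The second claim now follows from (A2) and the first.
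\end{proof}

\subsection{Estimate of the highest tangential derivatives}

\begin{lemma}\label{top}
We have $\sup_{[0,T]}\|v\|_{14}^2+\eps^2\int_0^T\|\pa v\|_{14}^2\,dt\le C$.
\end{lemma}

\begin{proof}
Fix $|\beta|=14$ and let $\xi=Z^\beta X$, so that $\|\xi\|_0+\eps^{1/2}[\xi]_0\le C$. The good unknown associated with $F$ is $F^*=Z^\beta F-\xi\cdot\na F$. Applying $Z^\beta$ to $\pa F=\na F\,\pa X$, we find
\[
\na F^*=(\na F)^*+\mathcal C(F),\qquad\mathcal C(F)=\sum_{0<\beta'<\beta}\binom\beta{\beta'}Z^{\beta'}\na F\;(Z^{\beta-\beta'}\pa X)\,A,
\]
and $\|\mathcal C(F)\|_0\le C(\|\na F\|_{13}+[\na F]_3)$. Let $V=v^*$ and $Q=\bar q^{\,*}$. A direct computation gives $D_tV=(D_tv)^*-V\cdot\na v$ and $\dv V=\tr\mathcal C(v)$. On the bottom $V_3=0$, because $\xi$ is horizontal there.

We have $\cR=\pa\cdot(\mathsf TA^T)$. The vector $\mathsf TN$ vanishes on the top and is vertical on the bottom. Hence $\int Z^\beta\cR\cdot V=-\int Z^\beta(\mathsf TA^T):\pa V$. Inserting $Z^\beta\cR=\cR^*+\xi\cdot\na\cR$ and \eqref{mom}, we obtain
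\begin{multline}\label{ident}
\frac12\frac d{dt}\|V\|_0^2+\int_{\rm top}Q\,V\cdot N+\int Z^\beta(\mathsf TA^T):\pa V\\
=\int Q\dv V+\int\big(\mathcal C(\bar q)+f^*-V\cdot\na v-\xi\cdot\na\cR\big)\cdot V .
\end{multline}

\emph{The right-hand side.} By \eqref{press} and \eqref{Rest},
\begin{gather*}
\|V\|_0\ls1,\qquad\|Q\|_0+\|\mathcal C(\bar q)\|_0+\|f^*\|_0\ls\cD^{\frac25},\\
\|\dv V\|_0\ls\cD^{\frac12},\qquad\|\xi\cdot\na\cR\|_0\le C[\xi]_0\|\na\cR\|_2\ls\cD^{\frac12}.
\end{gather*}
So the right-hand side of \eqref{ident} is $\ls\cD^{9/10}$.

\emph{The viscous term.} We have
\begin{equation}\label{gradV}
\|Z^\beta\na v-\na V\|_0\le C[\xi]_0\|\na^2v\|_2+\|\mathcal C(v)\|_0\ls\eps^{-1}+\cD^{\frac12},
\end{equation}
and therefore $\|\pa V\|_0\ls\eps^{-1}\cD^{1/2}$. By \eqref{press},
\begin{gather*}
\|Z^\beta(\mathsf TA^T)-(Z^\beta\mathsf T)A^T\|_0\ls\|\mathsf T\|_{13}+\|A\|_{14}[\mathsf T]_2\ls\nu\cD^{\frac12}+\eps,\\
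\Big|\int Z^\beta q^2\dv V\Big|\ls\eps\cD .
\end{gather*}
Thus the viscous term equals $2\nu\|\St V\|_0^2$, up to an error $\ls\cD^{1/2}+\eps\cD$.

\emph{The boundary term.} Let $\zeta=\xi\cdot N$. The formula for $D_tN$ gives $V\cdot N=D_t\zeta$. Since $\bar q=0$ on the top, $Q=(a^0+a^1)\zeta$ there. Hence
\[
\int_{\rm top}Q\,V\cdot N=\frac12\frac d{dt}\int_{\rm top}a^0\zeta^2-\frac12\int_{\rm top}(D_ta^0)\zeta^2+\int_{\rm top}a^1\zeta\,V\cdot N .
\]
Since $[V]_0\ls\eps^{-1/2}\cD^{1/4}$, the last integral is $\ls\eps\cD^{1/3}[\xi]_0[V]_0\ls\cD^{7/12}$.

Let $e=\|V\|_0^2+\int_{\rm top}a^0\zeta^2$. By Lemma \ref{Taylor}, we have shown that
\[
e'+4\nu\|\St V\|_0^2\ls(1+e)\cD^{9/10}+\eps\cD .
\]
Gronwall's inequality, \eqref{err} and Korn's inequality give $\|V\|_0^2+\nu\int_0^T\|\na V\|_0^2\le C$.

We return to $v$. Integrating \eqref{Rest} in time gives $\|v\|_0+\|\na v\|_0\le C$. Also $\|\xi-\xi(0)\|_0\ls T$, and $\xi(0)$ is smooth. Therefore
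\[
\|Z^\beta v\|_0\le\|V\|_0+\|\xi(0)\|_{L^\infty}\|\na v\|_0+\Lambda T\le C .
\]
Finally, \eqref{gradV} and $\pa v=\na v\,\pa X$ give
\[
\eps\|Z^\beta\pa v\|_0\le C\eps\|\na V\|_0+\Lambda\big(1+\eps\cD^{\frac12}\big).
\]
We square this, integrate in time, and use \eqref{err}.
\end{proof}

\subsection{Estimates of the vorticity}
The vorticity solves $D_t\vp-\nu\Delta\vp=F$, where $F=\vp\cdot\na v+\curl f$ satisfies
\begin{equation}\label{Fest}
[F]_8+\eps^{\frac12}\|\pa F\|_8\ls\cD^{\frac13},\qquad\|F\|_{13}\ls\cD^{\frac12}.
\end{equation}
For $W=Z^\beta\vp$ we get
\begin{equation}\label{eqW}
D_tW-\nu\Delta W=Z^\beta F+\nu\,\pa\cdot\mathcal K,\qquad\mathcal K=[Z^\beta,B]\pa\vp .
\end{equation}

\begin{lemma}\label{low}
We have $\sup_{[0,T]}\big([\vp]_8^2+\eps\|\pa\vp\|_8^2\big)+\eps^3\int_0^T\|\pa^2\vp\|_8^2\,dt\le C$.
\end{lemma}

\begin{proof}
We first bound $D_t\vp$ on the boundary. By \eqref{interp} and \eqref{traces},
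\[
\nu[\curl\vp]_9\ls\nu\big(\|\pa^2\vp\|_8+\|\vp\|_{12}+[A]_9[\pa\vp]_2\big)\ls\cD^{\frac12}.
\]
So \eqref{mom} and \eqref{press} give $[D_tv]_9\ls\cD^{1/2}$. Differentiating \eqref{bc} in time, we obtain $\|D_t\vp\|_{H^8(\pa\cO)}\ls\cD^{1/2}$.

Let $|\beta|=j\le8$. We multiply \eqref{eqW} by $-\eps\Delta W$, and integrate by parts in the terms containing $D_tW$ and $Z^\beta F$. This gives
\begin{align*}
\eps\frac d{dt}\|\na W\|_0^2+\eps^3\|\Delta W\|_0^2&\le\Lambda\eps\|\na W\|_0\big(\|\na W\|_0+\|\pa F\|_8\big)\\
&\quad+C\eps\|D_t\vp-F\|_{H^8(\pa\cO)}[\pa\vp]_8+C\eps^3\|\pa\mathcal K\|_0^2\\
&\le\Lambda\cD^{\frac34}+C\eps^3\|\pa\mathcal K\|_0^2 .
\end{align*}
Here $\mathcal K=0$ if $j=0$. For $j\ge1$,
\[
\|\pa\mathcal K\|_0\le C\|\pa^2\vp\|_{j-1}+C\|\pa B\|_8[\pa\vp]_8\le C\|\pa^2\vp\|_{j-1}+\Lambda\eps^{-\frac32}\cD^{\frac14}.
\]
The $H^2$ estimate in $\Omega(t)$ and \eqref{bdry} give
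\[
\|\pa^2W\|_0\le C\big(\|\Delta W\|_0+\|W\|_{H^2(\pa\cO)}+\|\pa^2X\|_2[\pa W]_0\big)\le C\|\Delta W\|_0+\Lambda\eps^{-\frac32}\cD^{\frac14}.
\]
Induction on $j$ and \eqref{err} now yield the bounds on $\pa\vp$ and $\pa^2\vp$.

To bound $[\vp]_8$, consider
\[
\mathcal I=\vp(t)-\vp(0)-\int_0^tF\,ds=\nu\int_0^t\Delta\vp\,ds .
\]
The first expression gives $\|\pa\mathcal I\|_8\ls\eps^{-1/2}$. The second gives $\|\mathcal I\|_8\ls\eps^{1/2}T^{1/2}$, since $\nu\|\Delta\vp\|_8\ls\eps^{1/2}\cD^{1/2}$. By \eqref{trace}, $[\mathcal I]_8\ls T^{1/4}$. With \eqref{Fest}, this proves $[\vp]_8\le C$.
\end{proof}

At order $13$ the boundary values of $\vp$ are too rough for this argument. As in \cite{MR}, we obtain only a bound that is integrated in time.

\begin{lemma}\label{high}
We have $\int_0^T\|\vp\|_{13}^2\,dt\le C$.
\end{lemma}

\begin{proof}
Let $|\beta|=13$. At each time, solve $\phi-\nu\Delta\phi=W$ with $\phi=0$ on $\pa\cO$. Put
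\[
e=\int W\cdot\phi=\|\phi\|_0^2+\nu\|\na\phi\|_0^2 .
\]
Then $e+\nu^2\|\Delta\phi\|_0^2\le\|W\|_0^2\ls\cD$. The $H^2$ estimate, \eqref{trace} and \eqref{X} give
\begin{equation}\label{phi}
\eps^{\frac32}[\pa\phi]_0\ls e^{\frac14}\cD^{\frac14},\qquad\nu\|\pa^2\phi\|_0\ls\cD^{\frac12}.
\end{equation}
Moreover,
\[
e'=2\int D_tW\cdot\phi-\nu\int(D_tB)\pa\phi\cdot\pa\phi,
\]
and the last term is $\ls e$.

We substitute \eqref{eqW} for $D_tW$. The source contributes $\ls e^{1/2}\cD^{1/2}$. By Green's formula,
\[
\nu\int\Delta W\cdot\phi=e-\|W\|_0^2-\nu\int_{\rm top}W\cdot(N\cdot\na\phi).
\]
By \eqref{bdry} and \eqref{phi}, the boundary integral, with its factor $\nu$, is $\ls e^{1/4}\cD^{1/2}$.

The commutator gives a sum of terms
\[
\nu\int Z^{\beta'}B\;\pa Z^{\beta-\beta'}\vp\cdot\pa\phi,\qquad0<\beta'\le\beta .
\]
If $|\beta'|\ge7$, such a term is at most $C\nu\|B\|_{13}\|\pa\vp\|_8[\pa\phi]_0\ls e^{1/4}\cD^{1/4}$. If $|\beta'|\le6$, we integrate by parts to remove $\pa$ from $\vp$. The result is at most
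\begin{multline*}
C\nu\|\vp\|_{12}\big([B]_8\|\pa^2\phi\|_0+\|\pa B\|_8[\pa\phi]_0\big)+C\nu\|\vp\|_{H^{12}(\pa\cO)}[\pa\phi]_0\\
\ls(1+e)\cD^{9/10}.
\end{multline*}
Altogether, $e'+2\|W\|_0^2\ls(1+e)\cD^{9/10}$. Since $e(0)\le\|\vp(0)\|_{13}^2\le C$, the lemma follows from \eqref{err}.
\end{proof}

\subsection{Proof of Proposition \ref{surface}}
Lemmas \ref{top}--\ref{high}, together with \eqref{recover} and \eqref{H}, bound the left-hand side of \eqref{boot} by a constant $C'$ independent of $R$. We may assume $C'\ge\cE(0)$. Take $R=2C'$, and then take $T$ and $\nu$ small. By continuity, \eqref{boot} holds on the whole interval.

Now $R$ depends only on the data. The bounds on $v$ follow from the bound on $\cE$. The bound on $\pa_tv$ follows from \eqref{press} and \eqref{mom}. By \eqref{X} and \eqref{traces}, the map $X(t,\cdot,l)$ is the required parametrization of $\Gamma(t)$. \qed

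\section{Estimates of the velocity via the Biot-Savart law}\label{secBS}

\begin{proof}[Proof of Lemma \ref{BS}]
The projection $\PP$ acts separately on each Fourier mode, and $(\PP F)_0=(F_{h,0},0)$. For $k\ne0$, the third component of $\PP F$ solves a Dirichlet problem with source $(\curl\curl F)_3$. Hence
\begin{equation}\label{Green}
(\PP F)_{3,k}(y)=\int_0^\infty\frac{e^{-|k||y-y'|}-e^{-|k|(y+y')}}{2|k|}\,(\curl\curl F)_{3,k}(y')\,dy' .
\end{equation}

(1) The first bound is Hardy's inequality for $\cM g$. The second follows by integration by parts, since $\Sigma$ is flat and $u_3^b|_\Sigma=0$. For the third, take $F=\cM g$ in \eqref{Green}. The kernel is at most $y'$, and $|(\curl g)_{3,k}|\le|k||g_k|$.

(2) Let $\psi=\int_y^\infty F_3$. Then $F_3e_3=-\na\psi+(\na_x\psi,0)$ and $\PP\na\psi=0$. Now apply Hardy's inequality to $\psi$.

(3) For $y>4d$, $\PP F$ is the gradient of a decaying harmonic function. It therefore suffices to estimate \eqref{Green}, whose kernel is now $e^{-|k|y}\sinh(|k|y')/|k|$. Since $(\curl\curl F)_3=\pa_y\dv_xF_h-\Delta_xF_3$, we obtain
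\[
(\PP F)_{3,k}(y)=e^{-|k|y}\int_0^{4d}\big(|k|\sinh(|k|y')F_{3,k}-\cosh(|k|y')\,ik\cdot F_{h,k}\big)dy' .
\]
This gives the first bound. If $F=\curl g$, then $\curl\curl F=-\Delta F$. Two integrations by parts give $(\PP F)_{3,k}(y)=-e^{-|k|y}(\curl g)_{3,k}(0)$. As $(\curl g)_3$ involves only derivatives in $x$, the second bound follows.
\end{proof}

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{aniso}
In the notation of Section \ref{secsurface},
\begin{gather*}
\|FF'\|_k\le C\big([F]_2\|F'\|_k+\|F\|_k[F']_2\big),\qquad[FF']_k\le C\big([F]_2[F']_k+[F]_k[F']_2\big),\\
\|FF'\|_k\le C[F]_{\max(k,2)}\|F'\|_k,\qquad\|FF'\|_0\le C[F]_0\|F'\|_2,\\
\|[Z^\beta,F]F'\|_0\le C\big([F]_3\|F'\|_{|\beta|-1}+\|F\|_{|\beta|}[F']_2\big).
\end{gather*}
Moreover, for $0\le j\le k$,
\begin{gather}
[F]_k^2\le C\|F\|_{k+j}\big(\|F\|_{k-j}+\|\pa F\|_{k-j}\big),\label{trace}\\
[\pa F]_9\le C\big(\|\pa^2F\|_8+\|F\|_{12}\big).\label{interp}
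\end{gather}
\end{lemma}

\begin{proof}
The first five inequalities are the usual product and commutator estimates on $\T^2$, applied for each $\alpha_3$. For \eqref{trace}, apply the one-dimensional inequality $\|\psi\|^2_{L^\infty}\le C\|\psi\|_{L^2}\|\psi\|_{H^1}$ to each Fourier mode. Similarly, $\|\psi'\|^2_{L^2}\le C\|\psi\|_{L^2}\|\psi\|_{H^2}$ gives
\[
\|\pa F\|_{10}\le C\big(\|F\|_{12}+\|\pa^2F\|_8\big).
\]
Then \eqref{interp} follows from \eqref{trace} with $k=9$ and $j=1$.
\end{proof}

\begin{lemma}\label{Hardy}
Let $\Theta=Ye^{\mu Y^2}$ with $\frac12\le\mu\le1$. Let $G(Y)$ take values in a Hilbert space and vanish for large $Y$. Then, with norms on $(0,\infty)$,
\[
\|e^{\mu Y^2}G\|_{L^2}+\|Y\Theta G\|_{L^2}+\|\Theta G\|_{L^2\cap L^\infty}\le C\|\Theta G'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Integrating $(Ye^{2\mu Y^2})'|G|^2$ by parts gives $\|e^{\mu Y^2}G\|_{L^2}\le2\|\Theta G'\|_{L^2}$. Integrating $(Y^3e^{2\mu Y^2})'|G|^2$ by parts gives $2\mu\|Y\Theta G\|_{L^2}\le\|\Theta G'\|_{L^2}$. These two bounds control $\Theta G$ in $H^1$.
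\end{proof}

\section{The problem with fixed viscosity}

We record the local theory in the form used above. No bound in this appendix is uniform in $\nu$. We write $W^{2,1}_p=L^p_tW^{2,p}\cap W^{1,p}_tL^p$. The trace space of $W^{2,1}_{10/3}$ at a fixed time is $W^{7/5,10/3}$.

\begin{lemma}\label{local}
Let $u_0^\nu$ be smooth and divergence free, and assume \eqref{comp}. Then \eqref{NS} has a unique maximal solution on an interval $[0,T^*)$ whose Lagrangian velocity lies in $W^{2,1}_{10/3}$ on compact subintervals.
\begin{itemize}
\item[(a)] The solution is smooth for $t>0$. On compact subintervals of $[0,T^*)$, all spatial derivatives of $u$ are continuous in the interior of the fluid. Near $\Sigma$, all derivatives $\pa_x^\beta u$ lie in $W^{2,1}_{10/3}$. Near $\Gamma$, all Lagrangian tangential derivatives satisfy $Z^\beta u\in W^{2,1}_{10/3}$ and $Z^\beta\om\in W^{2,1}_2$.
\item[(b)] If $T^*<\infty$, then either $\|u(t)\|_{W^{7/5,10/3}}$ is unbounded, or the surfaces $\Gamma(t)$ fail to be uniformly $C^3$, uniformly embedded and uniformly separated from $\Sigma$.
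\end{itemize}
\end{lemma}

\begin{proof}
Existence and uniqueness in $W^{2,1}_p$ for $p>3$ are proved in \cite{Abels} and \cite[Theorem 2.1 and the remark after it]{Shibata}. The time of existence depends only on the trace norm of the initial velocity and on the uniform regularity of the domain, which gives (b). These results are stated for layers and domains in $\mathbb R^3$. Their proofs use localization and a contraction around the Stokes system, and apply without change under horizontal periodicity.

For (a) we use the parameter trick \cite{PS}. The Lagrangian system is analytic in the unknowns, and its linearization is invertible on compact time intervals. By the implicit function theorem, the solution depends smoothly on translations of the data in $(\alpha_1,\alpha_2)$, and on dilations of time. Thus $Z^\beta u\in W^{2,1}_{10/3}$, and the surface and the boundary values of $u$ are smooth for $t>0$. Regularity for the Dirichlet problem then gives smoothness for $t>0$. Interior regularity up to $t=0$ follows from the vorticity equation.

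Near $\Sigma$, the field $\cT_{\chi_1}u$ solves a Stokes system in a fixed slab. Difference quotients in $x$ and maximal regularity \cite{Sol} give the claim there. Near $\Gamma$, the vorticity solves a linear parabolic equation with smooth initial value and with the compatible Dirichlet data \eqref{bc}. These data are smooth in $(\alpha_1,\alpha_2)$, and have $1-\frac3{20}>\frac34$ derivatives in time. The $L^2$ parabolic theory therefore gives $Z^\beta\om\in W^{2,1}_2$, by induction on $|\beta|$.
\end{proof}

\end{document}
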